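# The Anzellotti pairing is a pointwise product

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every bounded divergence-measure field $A$ has an explicit Borel representative $\widehat A$ such that $(A,Du)=\widehat A\cdot Du$ for every $BV$ function $u$ for which the pairing is defined, including the jump and Cantor parts. The representative is built from logarithmic means of the ball averages of $A$, whose normal components obey a strong law of large numbers across scales. We characterize the radially nonincreasing mollifiers for which $(A*\rho_n)\cdot Du$ always converges to $(A,Du)$ in total variation. We also prove that no single-scale kernel independent of the normal direction represents the pairing. The representation extends to Whitney flat forms of any degree acting on flat chains of finite mass.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be open, $N\ge2$, and let $\omega_N=|B_1|$. We write $A\in\mathcal{DM}^\infty_{\rm loc}(\Omega)$ if $A\in L^\infty_{\rm loc}(\Omega;\mathbb R^N)$ and $\operatorname{div}A$ is a Radon measure. We call $u\in BV_{\rm loc}(\Omega)$ *admissible* if its precise representative $u^*$ belongs to $L^1_{\rm loc}(|\operatorname{div}A|)$. Every locally bounded $u\in BV_{\rm loc}(\Omega)$ is admissible. The pairing of Anzellotti and Chen–Frid [5, 7] is defined by
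$$
\langle (A,Du),\varphi\rangle=-\int u^*\varphi\,d\operatorname{div}A-\int uA\cdot\nabla\varphi\,dx,\qquad \varphi\in C_c^\infty(\Omega). \tag{1}
$$
It is a measure of the form $\theta(A,Du,\cdot)|Du|$. Write $Du=\nu_u|Du|$. The representation problem is to compute $\theta$ from $A$. The difficulty is that $A$ is defined only Lebesgue-a.e., while $Du$ may be singular.

### 1.1. Previous results

The formula $\theta=A\cdot\nu_u$ holds for continuous $A$, and it always holds on the absolutely continuous part of $Du$ [5, 7]. Crasta and De Cicco [9] proved it on the Cantor part outside the approximate discontinuity set of $A$. That set can have Hausdorff dimension $N$ [8, Example 3.9]. They also identified $\theta$ on the jump set $J_u$ with the mean of the two weak normal traces of $A$.

The best general results I know are due to Comi, Crasta, De Cicco and Malusa [8].

* On the diffuse part of $Du$, $\theta$ is the mean normal trace of $A$ on the level sets of $u$ [8, Theorem 3.12].
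* Extending Anzellotti's work [6], $\theta(A,Du,x)$ is an iterated limit of averages of $A\cdot\nu_u(x)$ over flat cylinders with axis $\nu_u(x)$. This holds outside the jump set $\Theta_A$ of $\operatorname{div}A$, and can fail on $\Theta_A\cap J_u$ [8, Theorem 4.10 and Example 4.1].
* Using Šilhavý's trace formula [21], for $|Du|$-a.e. $x$,
$$
\theta(A,Du,x)=\lim_{r\to0}\frac{N}{2\omega_{N-1}r^N}\int_{B_r}\operatorname{sgn}(z\cdot\nu_u(x))\,A(x+z)\cdot\frac z{|z|}\,dz
$$
[8, Corollary 4.13].

The level-set formula has recently been extended to nonlinear pairings [10]. In each of these formulas the surface or the kernel depends nonlinearly on $\nu_u(x)$, so none of them produces a vector field representing the pairing. In the theory of Cauchy fluxes, a fixed representative gives the flux through "almost all" surfaces, a class that depends on the field; see [20, Proposition 6.5] and [13].

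### 1.2. New results

For $f\in L^\infty_{\rm loc}(\Omega;\mathbb R^q)$ and $0<\varepsilon<\delta<\operatorname{dist}(x,\partial\Omega)$, define the logarithmic mean
$$
L_\varepsilon f(x)=\frac1{N\omega_N\log(\delta/\varepsilon)}\int_{\varepsilon<|z|<\delta}\frac{f(x+z)}{|z|^N}\,dz .
$$
Changing $\delta$ changes $L_\varepsilon f(x)$ by $O(1/|\log\varepsilon|)$, so we omit $\delta$ from the notation. For **every** $x\in\Omega$ set
$$
\widehat f(x)=\frac1{\omega_q}\int_{\mathbb S^{q-1}}\Big(\limsup_{\varepsilon\to0}L_\varepsilon f(x)\cdot\xi\Big)\,\xi\,d\mathcal H^{q-1}(\xi). \tag{2}
$$
This is the Steiner point of the convex hull of the cluster points of $L_\varepsilon f(x)$. The function $\widehat f$ is Borel, equals $f$ a.e., and satisfies $|\widehat f|\le\|f\|_\infty$ everywhere (Lemma 6).

For an oriented countably $\mathcal H^{N-1}$-rectifiable set $\Sigma\subset\Omega$, let $\operatorname{Tr}^\pm(A,\Sigma)$ denote the weak traces of $A\cdot\nu_\Sigma$ from the sides into which $\pm\nu_\Sigma$ point.

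**Theorem 1.** *Let $A\in\mathcal{DM}^\infty_{\rm loc}(\Omega)$. For every admissible $u$,*
$$
\theta(A,Du,x)=\lim_{\varepsilon\to0}L_\varepsilon A(x)\cdot\nu_u(x)=\widehat A(x)\cdot\nu_u(x)\qquad\text{for }|Du|\text{-a.e. }x. \tag{3}
$$
*In particular, the single Borel field $\widehat A$ satisfies*
$$
(A,Du)=\widehat A\cdot Du\qquad\text{for all admissible }u .
$$
*Moreover, on every oriented countably $\mathcal H^{N-1}$-rectifiable set $\Sigma\subset\Omega$,*
$$
\tfrac12\big(\operatorname{Tr}^+(A,\Sigma)+\operatorname{Tr}^-(A,\Sigma)\big)=\widehat A\cdot\nu_\Sigma\qquad\mathcal H^{N-1}\text{-a.e.} \tag{4}
$$

For example, let $E\Subset\Omega$ be any set of finite perimeter, with inner normal $\nu_E$ and measure-theoretic interior $E^1$. Taking $u=\chi_E$ gives a Gauss–Green formula with an ordinary scalar product:
$$
\operatorname{div}A(E^1)+\tfrac12\operatorname{div}A(\partial^*E)=-\int_{\partial^*E}\widehat A\cdot\nu_E\,d\mathcal H^{N-1}.
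$$

Theorem 1 follows from a formula for averages of arbitrary shape. Put
$$
f^K_r(x)=\int f(x+rz)K(z)\,dz .
$$
Let $\theta^\pm=\operatorname{Tr}^\pm(A,J_u)$ on $J_u$, oriented by $\nu_u$, and let $\theta^\pm=\theta(A,Du,\cdot)$ off $J_u$.

**Theorem 2.** *Let $A\in\mathcal{DM}^\infty_{\rm loc}(\Omega)$ and let $u$ be admissible. For $|Du|$-a.e. $x$, the following holds for every compactly supported $K\in L^1(\mathbb R^N)$ and all sufficiently small $\delta>0$:*
$$
\lim_{\varepsilon\to0}\frac1{\log(\delta/\varepsilon)}\int_\varepsilon^\delta A^K_r(x)\cdot\nu_u(x)\,\frac{dr}r
=\theta^+(x)\int_{\{z\cdot\nu_u(x)>0\}}K+\theta^-(x)\int_{\{z\cdot\nu_u(x)<0\}}K. \tag{5}
$$

The exceptional set does not depend on $K$, so $K$ may depend on $x$. Centered cylinders with axis $\nu_u(x)$ and any fixed aspect ratio give a cylindrical formula for $\theta$ that is valid also on $\Theta_A\cap J_u$. Half-balls give the one-sided traces.

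The next two results show that averaging over many scales is necessary.

**Theorem 3.** *Let $\rho_n\ge0$ be radial and radially nonincreasing, with $\int\rho_n=1$ and supports shrinking to $\{0\}$. The following are equivalent.*

1. *$\big\||x|^N\rho_n\big\|_{L^\infty}\to0$.*
2. *For every $\Omega$, every $A\in\mathcal{DM}^\infty_{\rm loc}(\Omega)$ and every admissible $u$, $(A*\rho_n)\cdot Du\to(A,Du)$ in total variation on compact subsets of $\Omega$.*
3. *This convergence holds for $u=\chi_{\{x_N>0\}}$ and every bounded divergence-free $A$ on $\mathbb R^N$.*

The quantity in condition 1 is scale invariant, so the usual mollifiers $r_n^{-N}\rho(\cdot/r_n)$ never satisfy it. If $\rho$ is a smooth, compactly supported, radially nonincreasing mollifier, then
$$
\rho_n=\frac1n\sum_{j=n+1}^{2n}2^{jN}\rho(2^j\,\cdot)
$$
does satisfy it. Thus one sequence of smoothing operators approximates all pairings in total variation.

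**Proposition 4.** *There is no compactly supported matrix kernel $\mathsf K\in L^1(\mathbb R^N;\mathbb R^{N\times N})$ such that*
$$
\theta(A,Du,x)=\lim_{r\to0}\ \nu_u(x)\cdot\int\mathsf K(z)A(x+rz)\,dz\qquad|Du|\text{-a.e.}
$$
*for all bounded divergence-free $A$ and all characteristic functions $u$ of half-spaces.*

Finally, the representation holds in every codimension. A *flat $k$-form* is a form $w\in L^\infty(\mathbb R^N;\Lambda^k\mathbb R^N)$ with $dw\in L^\infty$. By Wolfe's theorem, flat forms are dual to flat chains ([23, Chapter IX], [12, 4.1.19]). The duality is
$$
\langle T,w\rangle=\lim_{s\to0}T(w*\phi_s),
$$
where $\phi_s$ is a standard smooth mollifier. As in [12], normal currents and flat chains have compact support. We identify $k$-vectors and $k$-covectors with $\mathbb R^q$, $q=\binom Nk$.

**Theorem 5.** *Let $w$ be a flat $k$-form, $1\le k\le N$. Let $T=\tau\mu$ be a flat $k$-chain of finite mass, with $\mu$ a finite positive measure and $|\tau|=1$. Then $L_\varepsilon w\cdot\tau\to\widehat w\cdot\tau$ $\mu$-a.e., and*
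$$
\langle T,w\rangle=\int\widehat w\cdot\tau\,d\mu .
$$

So each flat cochain is given, on all flat chains of finite mass, by integration of one bounded Borel form. In particular, let $f$ be Lipschitz and let $F$ be a vector measure with measure divergence. Taking $w=df$ and $T=\varphi F$, with $\varphi$ a test function, gives
$$
\operatorname{div}(fF)=f\operatorname{div}F+\widehat{\nabla f}\cdot F .
$$
Hence Šilhavý's pairing [22] is also a pointwise product.

For exact $1$-forms, and hence for planar divergence-free fields, there are closely related results on Lipschitz functions. These include the weak tangent fields of [1], the derivative assignments of [17], and differentiability along the decomposability bundle [2]. In that special case I claim novelty only for the averaging formula and the convergence statements.

### 1.3. Method

Let $A_r(x)$ be the mean of $A$ over $B_r(x)$. The error $A_r\cdot\nu_u-\theta$ need not be small. However, it has small averages at scales much larger than $r$, and it is nearly constant at scales much smaller than $r$. Errors at well separated scales therefore behave like martingale differences.

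Comparing averages over scales with dyadic martingales is a known technique for harmonic and Hölder functions; see Makarov [16] and [11, 15]. The random translation of the dyadic grid is borrowed from non-homogeneous harmonic analysis [18]. For the Steiner point see [19]. Fields oscillating at finer and finer scales near a hyperplane, as in Section 5, are a familiar obstruction to strong traces; compare [14].

## 2. Preliminaries

We use the following known facts. Facts (F2) and (F3) are collected in [8, Sections 2 and 3].

**(F1)** [4, Theorems 3.78 and 3.96, Section 3.9]. Let $u\in BV_{\rm loc}$. Then $\mathcal H^{N-1}$-a.e. point is a Lebesgue point or an approximate jump point of $u$, and $|Du|\ll\mathcal H^{N-1}$. The set $J_u$ is countably rectifiable. On $J_u$ the one-sided values $u^+>u^-$ are taken on the sides $\pm\nu_u$, and
$$
u^*=\tfrac12(u^++u^-),\qquad |Du|\llcorner J_u=(u^+-u^-)\,\mathcal H^{N-1}\llcorner J_u .
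$$
If $\Psi\in C^1(\mathbb R)$ is Lipschitz, then $D(\Psi\circ u)=c\,Du$. Here $c=\Psi'(u^*)$ off $J_u$, and $c=\frac{\Psi(u^+)-\Psi(u^-)}{u^+-u^-}$ on $J_u$.

**(F2)** [7, 9]. If $A\in\mathcal{DM}^\infty_{\rm loc}$, then $|\operatorname{div}A|\ll\mathcal H^{N-1}$. For admissible $u$, $(A,Du)=\theta|Du|$ with $\theta$ locally bounded.

**(F3)** [3, Propositions 3.2 and 3.4], [9]. The traces $\operatorname{Tr}^\pm(A,\Sigma)$ are locally bounded and depend only locally on $A$. The traces on two rectifiable sets agree $\mathcal H^{N-1}$-a.e. where the sets and their orientations agree. Moreover,
$$
\operatorname{div}A\llcorner\Sigma=\big(\operatorname{Tr}^+(A,\Sigma)-\operatorname{Tr}^-(A,\Sigma)\big)\mathcal H^{N-1}\llcorner\Sigma ,
$$
and $\theta=\frac12(\theta^++\theta^-)$ holds $|Du|$-a.e. on $J_u$.

**(F4)** [12, 4.1.17]. Every flat chain of finite mass is a limit in mass of normal currents.

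Write $f_r(x)$ for the mean of $f$ over $B_r(x)$. For $|z|<\delta$,
$$
\int_\varepsilon^\delta\frac{\chi_{B_r}(z)}{r^{N}}\,\frac{dr}r=\frac1N\big(\max\{|z|,\varepsilon\}^{-N}-\delta^{-N}\big).
$$
Fubini's theorem therefore gives
$$
\frac1{\log(\delta/\varepsilon)}\int_\varepsilon^\delta f_r(x)\,\frac{dr}r=L_\varepsilon f(x)+\frac{f_\varepsilon(x)-f_\delta(x)}{N\log(\delta/\varepsilon)} . \tag{6}
$$
The last term tends to $0$ as $\varepsilon\to0$.

**Lemma 6.** *Let $f\in L^\infty_{\rm loc}(\Omega;\mathbb R^q)$. Then $\widehat f$ is Borel, and for every $x\in\Omega$:*

* (a) *If $\xi\in\mathbb R^q$ and $L_\varepsilon f(x)\cdot\xi$ converges, then its limit is $\widehat f(x)\cdot\xi$.*
* (b) *If $f$ takes values in a closed convex set a.e. near $x$, then $\widehat f(x)$ lies in that set.*
* (c) *If $f_r(x)$ converges as $r\to0$, then its limit is $\widehat f(x)$. In particular, $\widehat f=f$ a.e.*

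*Proof.* Let $H_x(\xi)=\limsup_{\varepsilon\to0}L_\varepsilon f(x)\cdot\xi$. Locally in $x$ we may fix $\delta$, and then $L_\varepsilon f(x)$ is continuous in $(\varepsilon,x)$. Hence $(x,\xi)\mapsto H_x(\xi)$ is Borel, and so is $\widehat f$.

The function $H_x$ is finite and sublinear, hence Lipschitz. By sublinearity, $\nabla H_x(\zeta)\cdot\xi\le H_x(\xi)$ at every point $\zeta$ of differentiability. By (2) and the divergence theorem, $\widehat f(x)$ is the mean of $\nabla H_x$ over the unit ball of $\mathbb R^q$. Thus
$$
-H_x(-\xi)\le\widehat f(x)\cdot\xi\le H_x(\xi)\qquad\text{for all }\xi .
$$
This gives (a). It gives (b) by separation, because for small $\delta$ the vector $L_\varepsilon f(x)$ is an average of values in the convex set. Part (c) follows from (6) and (a). ∎

## 3. A law of large numbers across scales

Let $I_j=(2^{-j},2^{1-j}]$. For a probability measure $m$ on $(0,1]$, set
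$$
p(m)=\sup_{j\ge1}m(I_j).
$$

**Proposition 7.** *Let $\mu$ be a finite positive Borel measure on $\mathbb R^N$. Let $\tau:\mathbb R^N\to\mathbb R^q$ and $\vartheta:\mathbb R^N\to\mathbb R$ be bounded Borel functions. Let $F_r(x)\in\mathbb R^q$ be continuous in $(r,x)\in(0,1]\times\mathbb R^N$, with*
$$
|F_r|\le C_0,\qquad\operatorname{Lip}F_r\le C_0/r .
$$
*Put $g_r=F_r\cdot\tau-\vartheta$. Suppose that there are finite positive measures $\sigma_r$, nondecreasing in $r$ and with $\sigma_r(\mathbb R^N)\to0$ as $r\to0$, such that*
$$
\Big|\int\varphi\,g_r\,d\mu\Big|\le C_0\,r\operatorname{Lip}\varphi+\int|\varphi|\,d\sigma_r\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^N),\ 0<r\le1. \tag{7}
$$
*Then:*

* (a) *$\displaystyle\frac1{\log(1/\varepsilon)}\int_\varepsilon^1g_r\,\frac{dr}r\to0$ $\mu$-a.e. as $\varepsilon\to0$.*
* (b) *If $m_n$ are probability measures on $(0,1]$ with $p(m_n)\to0$, then $\int g_r\,dm_n(r)\to0$ in $L^2(\mu)$.*

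*Proof.* We may assume that $\mu$ is a probability measure. By cutoff and mollification, (7) holds for all bounded Lipschitz $\varphi$. Constants $C$ below depend only on $N$, $C_0$, $\sup|\tau|$ and $\sup|\vartheta|$.

**Proof of (a).** Set
$$
G_j=\frac1{\log2}\int_{I_j}g_r\,\frac{dr}r,\qquad\lambda_j=\sigma_{2^{1-j}} .
$$
Then $G_j=\Phi_j\cdot\tau-\vartheta$, where $|\Phi_j|\le C$ and $\operatorname{Lip}\Phi_j\le C2^j$. Also,
$$
\Big|\int\varphi\,G_j\,d\mu\Big|\le C2^{-j}\operatorname{Lip}\varphi+\int|\varphi|\,d\lambda_j . \tag{8}
$$
Since the $g_r$ are uniformly bounded, it suffices to prove that $\frac1n\sum_{j\le n}G_j\to0$ a.e.

*Step 1: choice of a grid.* For $j\ge4$ put
$$
\ell_j=\lfloor\sqrt j\rfloor,\qquad a_j=j-2\ell_j\ge0,\qquad b_j=j+\ell_j .
$$
Given $z\in[0,1)^N$ and $k\ge0$, let $\mathcal D_k$ be the partition of $\mathbb R^N$ into the cubes $z+2^{-k}(i+[0,1)^N)$, $i\in\mathbb Z^N$. Let $\Gamma_k$ be the union of their boundaries, and set
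$$
U_j=\{x:\operatorname{dist}(x,\Gamma_{a_j})<2^{\ell_j-j}\}.
$$
For fixed $x$, the set of $z$ for which $x\in U_j$ has Lebesgue measure at most $2N\,2^{\ell_j-j}2^{a_j}=2N\,2^{-\ell_j}$. This is summable in $j$. By Fubini's theorem we can fix $z$ such that
$$
\sum_j\mu(U_j)<\infty. \tag{9}
$$
Let $E_k$ be the conditional expectation with respect to $\mu$ and $\mathcal D_k$. The cubes generate the Borel $\sigma$-algebra. By martingale convergence, $E_kf\to f$ a.e. for every bounded Borel $f$.

*Step 2: fine scales.* The oscillation of $\Phi_j$ on a cube of $\mathcal D_{b_j}$ is at most $C2^{-\ell_j}$. Therefore
$$
|G_j-E_{b_j}G_j|\le C2^{-\ell_j}+C|\tau-E_{b_j}\tau|+|\vartheta-E_{b_j}\vartheta|\longrightarrow0\quad\text{a.e.} \tag{10}
$$

*Step 3: coarse scales.* We claim that
$$
E_{a_j}G_j\to0\quad\text{a.e.} \tag{11}
$$
On each $Q\in\mathcal D_{a_j}$ with $\mu(Q)>0$, set $S_j=\lambda_j(Q)/\mu(Q)$. Let $s_j=\operatorname{sgn}E_{a_j}G_j$ on those cubes of positive measure where $|E_{a_j}G_j|>S_j$, and let $s_j=0$ on all other cubes. The function
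$$
\varphi_j=s_j\min\{1,\,2^{j-\ell_j}\operatorname{dist}(\cdot,\Gamma_{a_j})\}
$$
is $2^{j-\ell_j}$-Lipschitz, equals $s_j$ outside $U_j$, and satisfies $|\varphi_j|\le|s_j|$. By (8),
$$
\int\big(|E_{a_j}G_j|-S_j\big)_+\,d\mu=\int s_jG_j\,d\mu-\int|s_j|\,d\lambda_j\le C\mu(U_j)+C2^{-\ell_j}.
$$
The right side is summable by (9). Hence $(|E_{a_j}G_j|-S_j)_+\to0$ a.e.

It remains to show that $S_j\to0$ a.e. Let $t>0$. Since $\lambda_j\le\lambda_k$ for $j\ge k$, the set $\{\sup_{j\ge k}S_j>t\}$ is covered by cubes $Q\in\bigcup_{i\ge0}\mathcal D_i$ with $\lambda_k(Q)>t\mu(Q)$. The maximal such cubes are disjoint, so
$$
\mu\Big(\Big\{\sup_{j\ge k}S_j>t\Big\}\Big)\le\frac{\lambda_k(\mathbb R^N)}t\longrightarrow0\qquad(k\to\infty).
$$
This proves (11).

*Step 4: orthogonality.* The functions $X_j=E_{b_j}G_j-E_{a_j}G_j$ are uniformly bounded. If $b_i\le a_j$, then $X_i$ is constant on the cubes of $\mathcal D_{a_j}$, while $E_{a_j}X_j=0$. Hence $\int X_iX_j\,d\mu=0$. This applies whenever $4\le i<j\le n$ and $j-i\ge3\sqrt n$. Consequently
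$$
\int\Big|\frac1n\sum_{j=4}^nX_j\Big|^2d\mu\le\frac C{\sqrt n}.
$$
These bounds are summable along $n=k^4$, so the averages tend to $0$ a.e. along that subsequence. Since the $X_j$ are bounded and $(k+1)^4/k^4\to1$, the full sequence of averages tends to $0$ a.e. Together with (10) and (11), this proves (a).

**Proof of (b).** Fix $t>0$. Choose Lipschitz functions $\tau'$ and $\vartheta'$, bounded by $\sup|\tau|$ and $\sup|\vartheta|$ respectively, with
$$
\int\big(|\tau-\tau'|+|\vartheta-\vartheta'|\big)\,d\mu<t .
$$
For $0<s\le1$, the function $\varphi=F_s\cdot\tau'-\vartheta'$ satisfies $|\varphi|\le C$, $\operatorname{Lip}\varphi\le C_t/s$ and $\|\varphi-g_s\|_{L^1(\mu)}\le Ct$. By (7),
$$
\Big|\int g_rg_s\,d\mu\Big|\le Ct+C_t\frac rs+C\sigma_r(\mathbb R^N).
$$
Hence there is an integer $l=l(t)$ such that the left side is at most $(C+1)t$ whenever $r\le2^{-l}s$. By symmetry the same holds when $s\le2^{-l}r$. The remaining pairs $(r,s)$ have $m_n\otimes m_n$-measure at most $(2l+1)p(m_n)$. Thus
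$$
\Big\|\int g_r\,dm_n(r)\Big\|_{L^2(\mu)}^2\le(C+1)t+C(2l+1)\,p(m_n).
$$
Let $n\to\infty$ and then $t\to0$. ∎

## 4. Proof of Theorems 1 and 2

Call $K$ a *regular kernel* if it is a bounded, nonnegative, compactly supported Borel function in $BV(\mathbb R^N)$ with $\int K=1$. Normalized characteristic functions of balls and cubes are regular. For such $K$ and bounded $f$, the function $f_r^K(x)$ is continuous in $(r,x)$ for $r>0$, and
$$
|f_r^K|\le\|f\|_\infty,\qquad\operatorname{Lip}f^K_r\le\|f\|_\infty\,|DK|(\mathbb R^N)/r . \tag{12}
$$
We also use the reflected average $f^K_{-r}(y)=\int f(y-rz)K(z)\,dz$.

The point of the next estimate is that it involves only first derivatives of the test function.

**Lemma 8.** *Let $A\in L^\infty(\mathbb R^N;\mathbb R^N)$, with $\operatorname{div}A$ a finite measure. Let $u\in BV(\mathbb R^N)\cap L^\infty(\mathbb R^N)$, and put*
$$
M=\|u\|_\infty|\operatorname{div}A|(\mathbb R^N)+\|A\|_\infty|Du|(\mathbb R^N).
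$$
*If $K$ is a regular kernel supported in $\overline B_R$, then for all $\varphi\in C_c^\infty(\mathbb R^N)$ and $r>0$,*
$$
\Big|\int\varphi A^K_r\cdot dDu-\int\varphi\,d(A,Du)-\int\varphi\,(u^*-u^K_{-r})\,d\operatorname{div}A\Big|\le3RM\,r\operatorname{Lip}\varphi . \tag{13}
$$

*Proof.* Let $W=u\nabla\varphi$. The field $\varphi A_r^K$ is Lipschitz with compact support. Integration by parts and Fubini's theorem give
$$
\int\varphi A_r^K\cdot dDu=-\int(u\varphi)^K_{-r}\,d\operatorname{div}A-\int A\cdot W^K_{-r}\,dy .
$$
By (1), the expression inside the absolute value in (13) equals
$$
\int\big(\varphi\,u^K_{-r}-(u\varphi)^K_{-r}\big)\,d\operatorname{div}A+\int A\cdot(W-W^K_{-r})\,dy . \tag{14}
$$
The first integrand is bounded by $Rr\|u\|_\infty\operatorname{Lip}\varphi$. So the first term is at most $RMr\operatorname{Lip}\varphi$ in absolute value.

For the second term, we claim that for every $h\in\mathbb R^N$,
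$$
\Big|\int A(y)\cdot\big(W(y)-W(y-h)\big)\,dy\Big|\le2M|h|\operatorname{Lip}\varphi . \tag{15}
$$
Mollifications of $u$ converge in $L^1$ and do not increase $M$. We may therefore assume in (15) that $u$ is smooth. Then
$$
W(y)-W(y-h)=\int_0^1\big[(h\cdot\nabla)W\big](y-th)\,dt
$$
and
$$
(h\cdot\nabla)W=\nabla(u\,h\cdot\nabla\varphi)+(h\cdot\nabla u)\nabla\varphi-(h\cdot\nabla\varphi)\nabla u .
$$
Translate this identity by $th$ and integrate it against $A$. After integration by parts, the gradient term contributes at most $|h|\operatorname{Lip}\varphi\,\|u\|_\infty|\operatorname{div}A|(\mathbb R^N)$. The other two terms contribute at most $2|h|\operatorname{Lip}\varphi\,\|A\|_\infty\|\nabla u\|_{L^1}$. This proves (15).

Taking $h=rz$ in (15) and integrating against $K(z)\,dz$ bounds the second term of (14) by $2RMr\operatorname{Lip}\varphi$. ∎

**Proof of Theorems 1 and 2.**

*Step 1: one regular kernel.* Let $A$, $u$ and $K$ be as in Lemma 8. Set
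$$
\alpha(x)=\int_{\{z\cdot\nu_u(x)>0\}}K,\qquad\vartheta=\alpha\theta^++(1-\alpha)\theta^- .
$$
By (F1), $u^K_{-r}$ converges $\mathcal H^{N-1}$-a.e. as $r\to0$. Its limit $u_K$ equals $u^*$ at Lebesgue points and equals $\alpha u^-+(1-\alpha)u^+$ on $J_u$. Thus
$$
u^*-u_K=(\alpha-\tfrac12)(u^+-u^-)\chi_{J_u}\qquad\mathcal H^{N-1}\text{-a.e.}
$$
By (F1)–(F3),
$$
(A,Du)+(u^*-u_K)\operatorname{div}A=\big[\theta+(\alpha-\tfrac12)(\theta^+-\theta^-)\big]|Du|=\vartheta\,|Du| . \tag{16}
$$
Define
$$
\sigma_r=\Big(\sup_{0<s\le r}|u^K_{-s}-u_K|\Big)\,|\operatorname{div}A| .
$$
The supremum is Borel by continuity in $s$. These measures are nondecreasing in $r$. Their masses tend to $0$ as $r\to0$, by (F2) and dominated convergence.

By (13) and (16),
$$
\Big|\int\varphi\,(A_r^K\cdot\nu_u-\vartheta)\,d|Du|\Big|\le3RM\,r\operatorname{Lip}\varphi+\int|\varphi|\,d\sigma_r .
$$
Together with (12), this verifies the hypotheses of Proposition 7 for $\mu=|Du|$, $\tau=\nu_u$ and $F_r=A^K_r$. Part (a) of that proposition gives (5) for this $K$, at $|Du|$-a.e. point. The choice of $\delta$ does not affect the limit.

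*Step 2: all kernels.* Apply Step 1 to the normalized characteristic functions of all standard dyadic cubes, and discard the countable union of the exceptional sets. At each remaining point, (5) holds for all finite linear combinations of these kernels. These combinations are dense in $L^1$. The averages on the left of (5) and the expression on the right are linear in $K$ and bounded by $C\|K\|_{L^1}$, uniformly in $\varepsilon$. Hence (5) holds for every compactly supported $K\in L^1$.

For $K=\chi_{B_1}/\omega_N$, the right side of (5) is $\theta$. So (6) and Lemma 6(a) give (3).

*Step 3: localization.* Statements (3) and (5) are local. Multiplying $A$ and $u$ by a smooth cutoff function extends them to all $A\in\mathcal{DM}^\infty_{\rm loc}(\Omega)$ and $u\in BV_{\rm loc}(\Omega)\cap L^\infty_{\rm loc}(\Omega)$.

*Step 4: unbounded $u$.* Let $u$ be admissible. Choose bounded odd functions $\Psi_k\in C^1(\mathbb R)$ with $0<\Psi_k'\le1$ and $\Psi_k(t)=t$ for $|t|\le k$. Put $v_k=\Psi_k\circ u$.

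By (F1), $Dv_k=c_kDu$, where $0<c_k\le1$ and $c_k\to1$ $|Du|$-a.e. So $|Dv_k|$ and $|Du|$ have the same null sets, and $\nu_{v_k}=\nu_u$ a.e. Also $J_{v_k}=J_u$ up to an $\mathcal H^{N-1}$-null set. By Step 3,
$$
(A,Dv_k)=c_k\,\widehat A\cdot Du .
$$
Since $\Psi_k$ is odd and $1$-Lipschitz, $|\Psi_k(a)+\Psi_k(b)|\le|a+b|$. Hence $|v_k^*|\le|u^*|$ and $v_k^*\to u^*$, both $\mathcal H^{N-1}$-a.e. Dominated convergence in (1) gives $(A,Du)=\widehat A\cdot Du$.

In particular, $\theta(A,Du,\cdot)=\theta(A,Dv_1,\cdot)$ $|Du|$-a.e. So (3) and (5) for $v_1$ imply the same statements for $u$.

*Step 5: rectifiable sets.* Up to an $\mathcal H^{N-1}$-null set, $\Sigma$ is a countable union of Borel pieces, each contained in the boundary of a $C^1$ domain $E\Subset\Omega$ whose inner normal equals $\nu_\Sigma$ on that piece. Apply (3) to $u=\chi_E$ and use (F3). This proves (4). ∎

## 5. Sharpness

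For a smooth function $\psi$, write $\nabla^\perp\psi=-(\partial_N\psi)e_1+(\partial_1\psi)e_N$. This field is divergence-free.

We use the following observation twice. If $A$ is bounded, divergence-free on $\mathbb R^N$, and vanishes outside a half-space $H$, then
$$
(A,D\chi_H)=\operatorname{div}(\chi_HA)=\operatorname{div}A=0 . \tag{17}
$$

**Proof of Theorem 3.** Let $\rho$ be a radially nonincreasing probability density supported in $\overline B_1$. By the layer-cake formula, there is a probability measure $m$ on $(0,1]$ such that
$$
\rho=\int\frac{\chi_{B_r}}{|B_r|}\,dm(r)\quad\text{a.e.},\qquad\text{and hence}\qquad A*\rho=\int A_r\,dm(r).
$$
In particular,
$$
\omega_N|x|^N\rho(x)=\int_{\{r>|x|\}}(|x|/r)^N\,dm(r)\quad\text{for a.e. }x.
$$
For $|x|\in I_{k+1}$, this is at least $4^{-N}m(I_k)$. For $|x|\in I_k$, it is at most $\sum_{i\le k}2^{(1-k+i)N}m(I_i)$. Thus
$$
4^{-N}p(m)\le\omega_N\big\||x|^N\rho\big\|_\infty\le2^{N+1}p(m).
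$$
For large $n$, let $m_n$ be the measure corresponding to $\rho_n$. Condition 1 is then equivalent to $p(m_n)\to0$.

*1 ⇒ 2.* Let $A$ and $u$ be as in Lemma 8. Step 1 of Section 4 with the ball kernel, and Proposition 7(b), give
$$
(A*\rho_n)\cdot\nu_u\to\theta\quad\text{in }L^2(|Du|).
$$
Since the supports of $\rho_n$ shrink to $\{0\}$, cutoff functions give local convergence for all $A\in\mathcal{DM}^\infty_{\rm loc}(\Omega)$ and all locally bounded $u\in BV_{\rm loc}(\Omega)$.

For a general admissible $u$, apply this to $v_1$ from Step 4. We obtain local convergence in $|Dv_1|$-measure, and hence in $|Du|$-measure because $|Du|\ll|Dv_1|$. The functions are locally uniformly bounded, so they converge in $L^1_{\rm loc}(|Du|)$. This is condition 2.

*2 ⇒ 3* is immediate.

*3 ⇒ 1.* Fix a nonzero $\eta\in C_c^\infty((\frac14,\frac12))$ with $0\le\eta\le1$. For $\kappa>0$, put
$$
V=\nabla^\perp\big(\kappa^{-1}\eta(x_N)\sin(\kappa x_1)\big),\qquad A(x)=\sum_{k\ge1}V(2^kx).
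$$
The summands have disjoint supports in $\{x_N>0\}$. So $A$ is bounded and divergence-free, and (17) gives $\theta=0$ for $u=\chi_{\{x_N>0\}}$.

Define
$$
\gamma_\kappa(t)=\frac1{|B_t|}\int_{B_t}\eta(z_N)\cos(\kappa z_1)\,dz ,
$$
also for $\kappa=0$. There are constants $c_0,C_1>0$, depending only on $N$ and $\eta$, such that
$$
0\le\gamma_0(t)\le C_1/t\quad(t>0),\qquad\gamma_0\ge c_0\quad\text{on }[1,2].
$$
It follows that
$$
|\gamma_\kappa(t)-\gamma_0(t)|\le\kappa t\,\gamma_0(t)\le C_1\kappa\qquad\text{for all }t>0 .
$$
We have $V\cdot e_N=\eta(x_N)\cos(\kappa x_1)$, and balls are symmetric in $z_1$. Hence, on $\{x_N=0\}$,
$$
(A*\rho)(x)\cdot e_N=\sum_{k\ge1}\beta_k\cos(2^k\kappa x_1),\qquad\beta_k=\int\gamma_\kappa(2^kr)\,dm(r).
$$
Here $\sum_k|\beta_k|\le1$, because $\sum_k\eta(2^kz_N)\le1$. Moreover, $\beta_k\ge c_0\,m(I_k)-C_1\kappa$.

Let $\Pi=[0,2\pi/\kappa]\times[0,1]^{N-2}\times\{0\}$. Multiply the series by $\cos(2^k\kappa x_1)$, average over $\Pi$, and take the supremum over $k$. This gives
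$$
\frac1{\mathcal H^{N-1}(\Pi)}\int_\Pi|(A*\rho)\cdot e_N|\,d\mathcal H^{N-1}\ge\tfrac12\big(c_0\,p(m)-C_1\kappa\big). \tag{18}
$$
If $p_*=\limsup_np(m_n)>0$, choose $\kappa=c_0p_*/(2C_1)$. Then (18) contradicts condition 3. ∎

For a single ball average we have $p(m)=1$. So (18) also provides one bounded divergence-free field for which no sequence $A_{r_n}\cdot\nu_u$, $r_n\to0$, converges $|Du|$-a.e. to $\theta$. For this field the convergence in (3) is due to cancellation between scales.

**Proof of Proposition 4.** Suppose that $\mathsf K$ exists, and write $\Lambda(V)=\int\mathsf K(z)V(z)\,dz$. Testing with constant fields gives $\Lambda(a)=a$ for all $a\in\mathbb R^N$.

Let $\nu$ be a unit vector. Let $V$ be a smooth divergence-free field with compact support in $H=\{z\cdot\nu>0\}$. Let $V^\sharp$ be the sum of the translates of $V$ over a lattice of $\nu^\perp$, chosen so coarse that $V^\sharp=V$ on $\operatorname{supp}\mathsf K$. Put
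$$
s_k=2^{-k^2},\qquad A=\sum_{k\ge1}V^\sharp(\cdot/s_k).
$$
All but finitely many summands have pairwise disjoint supports. So $A$ is bounded and divergence-free, and $\theta(A,D\chi_H,\cdot)=0$ by (17).

Uniformly for $x\in\nu^\perp$, as $k\to\infty$,
$$
\nu\cdot\Lambda\big(A(x+s_k\,\cdot)\big)=G(x/s_k)+o(1),\qquad\text{where } G(y)=\nu\cdot\Lambda\big(V^\sharp(y+\cdot)\big).
$$
Indeed, for large $k$ the rescaled summands of index less than $k$ vanish on $\operatorname{supp}\mathsf K$. Those of index greater than $k$ are supported in a slab about $\nu^\perp$ of width $O(s_{k+1}/s_k)$.

By assumption, $G(x/s_k)\to0$ for a.e. $x\in\nu^\perp$. Since $G$ is continuous and periodic on $\nu^\perp$, dominated convergence shows that the mean of $|G|$ is zero. Hence $\nu\cdot\Lambda(V)=G(0)=0$. The same field $V$ can be used for all unit vectors near $\nu$, so $\Lambda(V)=0$.

By a partition of unity, $\Lambda(\nabla^\perp\psi)=0$ for every $\psi\in C_c^\infty(\mathbb R^N\setminus\{0\})$. Choose $\zeta\in C_c^\infty(\mathbb R^N)$ equal to $1$ near $\{0\}\cup\operatorname{supp}\mathsf K$, and take
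$$
\psi_t(z)=z_1\big(\zeta(z)-\zeta(z/t)\big).
$$
As $t\to0$, the fields $\nabla^\perp\psi_t$ remain bounded and converge to $e_N$ a.e. on $\operatorname{supp}\mathsf K$. Therefore $\Lambda(e_N)=0$, which contradicts $\Lambda(e_N)=e_N$. ∎

## 6. Proof of Theorem 5

*Step 1: normal currents.* Let $T=\tau\mu$ be normal, and let $\|\partial T\|$ be the mass measure of its boundary. For a form $v$, write $\|v\|_\flat=\|v\|_\infty+\|dv\|_\infty$.

If $v$ is smooth and $h\in\mathbb R^N$, Cartan's formula gives $v(\cdot+h)-v=dP+Q$, where
$$
P=\int_0^1(\iota_hv)(\cdot+th)\,dt,\qquad Q=\int_0^1(\iota_h\,dv)(\cdot+th)\,dt .
$$
Here $|P|+|Q|\le C|h|\,\|v\|_\flat$, with $C$ depending only on $N$. For $\varphi\in C_c^\infty(\mathbb R^N)$,
$$
T(\varphi\,dP)=\partial T(\varphi P)-T(d\varphi\wedge P).
$$
Averaging over $h\in B_r$, we obtain
$$
\Big|\int\varphi\,(v_r-v)\cdot\tau\,d\mu\Big|\le Cr\|v\|_\flat\Big(\mu(\mathbb R^N)\operatorname{Lip}\varphi+\int|\varphi|\,d(\mu+\|\partial T\|)\Big). \tag{19}
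$$

Let $\vartheta$ be any weak-$*$ limit in $L^\infty(\mu)$ of $(w*\phi_s)\cdot\tau$ along a sequence $s\to0$. Apply (19) to $v=w*\phi_s$, for which $\|v\|_\flat\le\|w\|_\flat$. For fixed $r$, $v_r=w_r*\phi_s\to w_r$ uniformly as $s\to0$, because $w_r$ is Lipschitz. In the limit we obtain (7) with
$$
F_r=w_r,\qquad\sigma_r=Cr\|w\|_\flat(\mu+\|\partial T\|).
$$
Proposition 7(a), identity (6) and Lemma 6(a) give
$$
\vartheta=\lim_{\varepsilon\to0}L_\varepsilon w\cdot\tau=\widehat w\cdot\tau\qquad\mu\text{-a.e.}
$$
In particular, the weak-$*$ limit does not depend on the sequence. Hence $T(w*\phi_s)\to\int\widehat w\cdot\tau\,d\mu$.

*Step 2: flat chains of finite mass.* By (F4), choose normal currents $T_i\to T$ in mass. The forms $w*\phi_s$ and $\widehat w$ are bounded everywhere by $\|w\|_\infty$. So the integral identity passes from $T_i$ to $T$.

For the pointwise statement, write $T_i=t_i\lambda$ and $T=t\lambda$ with a single finite positive measure $\lambda$. Passing to a subsequence, $t_i\to t$ $\lambda$-a.e. For each $x$, the set
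$$
\mathcal V(x)=\{\xi\in\mathbb R^q:\ L_\varepsilon w(x)\cdot\xi\text{ converges as }\varepsilon\to0\}
$$
is a linear subspace of $\mathbb R^q$, hence closed. By Step 1, for $\lambda$-a.e. $x$ it contains every $t_i(x)$, and therefore it contains $t(x)$. Thus $\tau(x)\in\mathcal V(x)$ for $\mu$-a.e. $x$. Lemma 6(a) identifies the limit as $\widehat w(x)\cdot\tau(x)$. ∎
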